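# The $k$-core theorem by counting stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Janson and Luczak on the $k$-core of a random multigraph with given degrees, and hence of the Pittel–Spencer–Wormald theorem. The proof rests on one identity: for $r\ge k$, a step of the peeling algorithm multiplies the expected number of $r$-stars by a factor that depends only on the number of edges left. The only probabilistic tools are conditional expectation and Markov's inequality. The same count rules out small cores, and replaces the exponential moment assumption by uniform integrability of the squared degrees.

## 1. Introduction

Fix $k\ge2$. The *$k$-core* of a multigraph is its largest induced subgraph of minimum degree at least $k$; loops count twice. Given degrees $d_1,\dots,d_n$ with sum $2m$, give vertex $v$ a set of $d_v$ half-edges and match all half-edges uniformly at random. This is the *configuration multigraph* $G^*$. Let $K$ be its $k$-core, with $v(K)$ vertices and $e(K)$ edges.

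The degrees depend on $n$. Limits are as $n\to\infty$, and *whp* means with probability tending to 1. Let $n_l$ be the number of vertices of degree $l$. We assume that, for some random variable $W$ on $\{0,1,2,\dots\}$,

$$
n_l/n\to \mathbb P(W=l)\ \text{ for all } l,\qquad 2m/n\to\lambda:=\mathbb EW\in(0,\infty). \tag{C}
$$

For $p\in[0,1]$, let $W_p$ have distribution $\operatorname{Bi}(W,p)$ given $W$. Put

$$
g(d)=d\,\mathbf 1[d\ge k],\qquad g_1(d)=\mathbf 1[d\ge k],\qquad h(p)=\mathbb E g(W_p),\qquad h_1(p)=\mathbb E g_1(W_p).
$$

The functions $h$ and $h_1$ vanish at $0$. They are uniformly convergent series of polynomials, so they are continuous. Let $\hat p$ be the largest $p\in[0,1]$ with $\lambda p^2=h(p)$.

**Theorem 1.** *Assume* (C).

**(a)** *If $\hat p=0$, then $v(K)/n\to0$ and $e(K)/n\to0$ in probability.*

**(b)** *If $\hat p>0$ and $\lambda p^2<h(p)$ on some interval $(\hat p-\varepsilon,\hat p)$, then $K$ is non-empty whp, and in probability*

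$$
v(K)/n\to h_1(\hat p),\qquad e(K)/n\to h(\hat p)/2=\lambda\hat p^2/2 .
$$

**(c)** *If $\hat p=0$, $k\ge3$ and*

$$
\lim_{L\to\infty}\ \limsup_{n\to\infty}\ \frac1n\sum_{v:\,d_v>L}d_v^2=0, \tag{U}
$$

*then $K$ is empty whp.*

This is the main theorem of Janson and Luczak [10, Theorem 2.3], except that in (c) they assume $\sum_v e^{\alpha d_v}=O(n)$ for some $\alpha>0$. Their assumption implies $\sum_v d_v^3=O(n)$, which implies (U). We deduce their other two theorems, on simple graphs and on $G(n,p)$ and $G(n,m)$, in Section 3.

### Previous work

Łuczak [12] showed that sparse random graphs whp have no small non-empty $k$-core when $k\ge3$. Pittel, Spencer and Wormald [14] found the threshold and the size of the core in $G(n,p)$ and $G(n,m)$, using enumeration and differential equations. Other proofs use branching processes (Molloy [13], Riordan [15]), differential equations in a hybrid model (Cain and Wormald [4]), or Poisson cloning and a cut-off line algorithm (Kim [11]).

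Cooper [6] and Fernholz and Ramachandran [8] treated given degree sequences. Later work includes a local limit theorem for the core [5], and a general criterion for the local limit of a graph to determine the size of its core [7]. That criterion has to be verified separately for each model.

The simplest proof of the Janson–Luczak theorem that I know is their own. It embeds the peeling algorithm in continuous time, and uses a recolouring device to couple it to two death processes, one for the total degree and one for the individual degrees. Three lemmas based on the Glivenko–Cantelli theorem control these processes. Emptiness needs a separate argument: a tail bound for random matchings, followed by a union bound over all small vertex sets. That argument is where the exponential moment enters.

### What is new

We analyse the discrete algorithm directly. Each step deletes one half-edge at a vertex of degree less than $k$, and one uniformly random half-edge. The first belongs to no star with $r\ge k$ arms. So, when $s$ edges remain, the number of such stars is multiplied on average by

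$$
1-\frac r{2s-1}\approx\Bigl(\frac{s-1}{s}\Bigr)^{r/2}.
$$

By the time $p^2m$ edges remain, it has been multiplied by about $p^r$. Keeping each half-edge with probability $p$ has the same effect, and this is why $W_p$ appears in the theorem.

Compared with [10], this has three advantages.

1. There is no auxiliary process, coupling, change of time or empirical distribution theorem. A one-step variance bound replaces them.
2. There is no enumeration of small subgraphs. The same star count, with $r=2$ and $r=3$, proves emptiness.
3. Part (c) holds under (U), which cannot be relaxed to $\sum_v d_v^2=O(n)$ (see Section 4). I have not found this form of (c) in the literature.

The algorithm, and the way $\hat p$ is located once the degrees are understood, follow [10]. It is classical that falling factorials are eigenfunctions of binomial thinning. Supermartingales built from conserved quantities of a deletion process appear, in a different form, in [14] and [1].

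## 2. Proof of Theorem 1

### 2.1 The star identity

Order the half-edges and let $G_0=G^*$. Call time $t$ *active* if $G_t$ has a half-edge at a vertex of degree less than $k$. In that case take the first such half-edge $x$, reveal its partner $y$, and delete both to obtain $G_{t+1}$. Otherwise let $G_{t+1}=G_t$.

No edge of $K$ is ever deleted, and every degree in $G_m$ is $0$ or at least $k$. So $G_m$ is $K$ together with isolated vertices. Write $d_v(t)$ for the degree of $v$ in $G_t$, and put

$$
s_t=e(G_t)=\max\{m-t,\ e(K)\},\qquad q_t=\sqrt{s_t/m}.
$$

Let $\mathcal F_t$ record the pairs revealed in the first $t$ steps. It determines the remaining half-edges, whether $t$ is active, and $x$. Conditioning on $\mathcal F_t$ says only that the revealed pairs belong to the matching. Hence, at an active time, $y$ is conditionally uniform among the $2s_t-1$ remaining half-edges other than $x$.

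An *$r$-star* is an ordered $r$-tuple of distinct half-edges at one vertex. A vertex of degree $d$ carries $(d)_r=d(d-1)\cdots(d-r+1)$ of them. For $r\ge2$ and $s\ge1$, put

$$
a_r(s)=\max\Bigl\{0,\ 1-\frac r{2s-1}\Bigr\}.
$$

**Lemma 2.** *At an active time $t$, for every vertex $v$ and every $r\ge2$,*

$$
\mathbb E\bigl[(d_v(t+1))_r\mid\mathcal F_t\bigr]\le a_r(s_t)\,(d_v(t))_r ,
$$

*with equality if $r\ge k$.*

*Proof.* A star that does not contain $x$ survives unless $y$ is one of its $r$ half-edges, so it survives with probability $a_r(s_t)$. A star that contains $x$ is destroyed. If $r\ge k$, no $r$-star contains $x$. ∎

We need two elementary estimates. Bernoulli's inequality gives

$$
a_r(s)\le(1-1/s)^{r/2}. \tag{1}
$$

Also, for fixed $r$ and uniformly in $0\le s\le m$,

$$
c_r(s):=\prod_{j=s+1}^m a_r(j)=(s/m)^{r/2}+O(1/m). \tag{2}
$$

Indeed, $a_r(j)=(1-1/j)^{r/2}(1+O(j^{-2}))$ for $j\ge2$, so for $s\ge1$ the product telescopes to $(s/m)^{r/2}(1+O(1/s))$. For $s=0$ it vanishes, since $a_r(1)=0$.

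### 2.2 Peeling acts as thinning

**Lemma 3.** *Assume* (C). *Let $f$ be $g$ or $g_1$, and let $F$ be $h$ or $h_1$ respectively. Then*

$$
\max_{0\le t\le m}\ \mathbb E\,\Bigl|\frac1n\sum_v f(d_v(t))-F(q_t)\Bigr|\to0 .
$$

*Proof.* Fix $L\ge k$, and let $\sum'$ denote a sum over the vertices of initial degree at most $L$. For $k\le r\le L$, put

$$
Y_t={\sum}'\bigl[(d_v(t))_r-c_r(s_t)\,(d_v)_r\bigr].
$$

Then $Y_0=0$, and $Y_{t+1}=Y_t$ if $t$ is not active. If $t$ is active, then $c_r(s_{t+1})=a_r(s_t)c_r(s_t)$, so by Lemma 2 the conditional mean of $Y_{t+1}$ is $a_r(s_t)Y_t$. Every destroyed star contains $y$, so at most $L^r$ of the counted stars are destroyed, and the conditional variance is at most $L^{2r}$.

Thus $\mathbb EY_{t+1}^2\le\mathbb EY_t^2+L^{2r}$, which gives $\mathbb E|Y_t|\le L^r\sqrt m$ for $t\le m$. By (2), uniformly in $t$,

$$
\mathbb E\,\Bigl|{\sum}'\bigl[(d_v(t))_r-q_t^{\,r}(d_v)_r\bigr]\Bigr|=O(\sqrt n). \tag{3}
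$$

Since $(d)_r$ is zero for $d<r$ and non-zero for $d=r$, any function on $\{0,\dots,L\}$ that vanishes below $k$ is a linear combination of $(d)_k,\dots,(d)_L$. Moreover $\mathbb E(\operatorname{Bi}(d,p))_r=p^r(d)_r$. So there are constants $b_r$ such that, for $d\le L$,

$$
f(d)=\sum_{r=k}^L b_r(d)_r,\qquad f_p(d):=\mathbb Ef(\operatorname{Bi}(d,p))=\sum_{r=k}^Lb_r\,p^r(d)_r .
$$

Taking this linear combination in (3) gives

$$
\mathbb E\,\Bigl|\frac1n{\sum}'f(d_v(t))-\sum_{l\le L}\frac{n_l}n\,f_{q_t}(l)\Bigr|=O(n^{-1/2}).
$$

It remains to remove the truncation. We have $F(p)=\sum_l\mathbb P(W=l)f_p(l)$, and both $f(l)$ and $f_p(l)$ lie in $[0,l]$. Replacing $n_l/n$ by $\mathbb P(W=l)$ for $l\le L$ costs $o(1)$. Restoring the degrees above $L$ in both sums costs at most

$$
\frac1n\sum_{v:\,d_v>L}d_v+\mathbb E[W;\,W>L]=2\,\mathbb E[W;\,W>L]+o(1),
$$

by (C). Let $n\to\infty$ and then $L\to\infty$. ∎

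### 2.3 Proof of (a) and (b)

Let $q=q_m$, so that $e(K)=mq^2$. At time $m$ we have $\sum_v g(d_v(m))=2mq^2$ and $\sum_v g_1(d_v(m))=v(K)$. By Lemma 3 and Markov's inequality,

$$
\lambda q^2-h(q)\to0,\qquad v(K)/n-h_1(q)\to0 \tag{4}
$$

in probability. So it suffices to show that $q\to\hat p$ in probability.

For $\eta>0$, the continuous function $|\lambda p^2-h(p)|$ is bounded away from zero for $\hat p+\eta\le p\le 1$. By (4), $q<\hat p+\eta$ whp. This proves (a).

For (b), fix $p\in(0,\hat p)$ with $\lambda p^2<h(p)$, and let $t=m-\lfloor p^2m\rfloor$. If $q\le p$, then $s_t=\lfloor p^2m\rfloor$, and so

$$
h(q_t)-\frac1n\sum_v g(d_v(t))\ \ge\ h(q_t)-\frac{2s_t}n\ =\ h(p)-\lambda p^2+o(1).
$$

By Lemma 3 this has probability $o(1)$. Hence $q>p$ whp. Since $p$ can be taken arbitrarily close to $\hat p$, part (b) follows. ∎

### 2.4 Proof of (c)

**Lemma 4.** *If $k\ge3$, then for every degree sequence with $m\ge1$ and every $\delta>0$,*

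$$
\mathbb P\bigl(0<e(K)\le\delta m\bigr)\le\frac1{4m}\sum_v\min\bigl\{d_v^2,\ \sqrt\delta\,d_v^3\bigr\}.
$$

*Proof.* Fix $v$ and $r\in\{2,3\}$. Let $Z_t=(d_v(t))_r/s_t^{r/2}$, with $0/0=0$. Lemma 2 and (1) give $\mathbb EZ_{t+1}\le\mathbb EZ_t$, so $\mathbb EZ_m\le d_v^r/m^{r/2}$.

Let $A$ be the event $0<s_m\le\delta m$. The final degree $d_v(m)$ is $0$ or at least $3$, so $2d_v(m)\le(d_v(m))_r$. Therefore

$$
\mathbb E\Bigl[\frac{d_v(m)}{2s_m};\,A\Bigr]\le\frac{(\delta m)^{r/2-1}}4\,\mathbb EZ_m\le\frac{\delta^{r/2-1}d_v^r}{4m}.
$$

Choose the better $r$ for each $v$, and sum over $v$. Since $\sum_vd_v(m)=2s_m$, the left sides add up to $\mathbb P(A)$. ∎

By (a), $e(K)\le\delta m$ whp for each fixed $\delta>0$. So for all $\delta$ and $L$, Lemma 4 gives

$$
\limsup_{n\to\infty}\mathbb P(K\ne\emptyset)\le\frac1{2\lambda}\Bigl(\sqrt\delta\,L^3+\limsup_{n\to\infty}\frac1n\sum_{v:\,d_v>L}d_v^2\Bigr).
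$$

Let $\delta\to0$ and then $L\to\infty$, using (U). This completes the proof of Theorem 1. ∎

## 3. Simple graphs

The deductions in this section are the standard ones, as in [10, Sections 6 and 7]. We include them for completeness.

**Corollary 5.** *If* (C) *holds and $\sum_vd_v^2=O(n)$, then Theorem 1 also holds for the uniformly random simple graph with degrees $d_1,\dots,d_n$.*

*Proof.* This graph is $G^*$ conditioned on being simple. Janson [9] proved that $\liminf\mathbb P(G^*\text{ is simple})>0$ whenever $m\to\infty$ and $\sum_vd_v^2=O(m)$. So events of probability $o(1)$ still have probability $o(1)$ after conditioning. ∎

This contains [10, Theorem 2.4], which also assumes $\sum_v d_v^3=o(n^{3/2})$ because it uses an earlier form of the same simplicity estimate.

Now put

$$
\psi_j(\mu)=\mathbb P(\operatorname{Po}(\mu)\ge j),\qquad \phi(\mu)=\mu/\psi_{k-1}(\mu),\qquad \lambda_k=\inf_{\mu>0}\phi(\mu).
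$$

For $\lambda>\lambda_k$, let $\mu_k$ be the largest solution of $\phi(\mu)=\lambda$.

**Corollary 6** (Pittel, Spencer and Wormald [14]). *Fix $\lambda>0$. Let $K$ be the $k$-core of $G(n,\lambda/n)$, or of $G(n,m)$ with $2m/n\to\lambda$.*

**(i)** *If $\lambda<\lambda_k$ and $k\ge3$, then $K$ is empty whp.*

**(ii)** *If $\lambda>\lambda_k$, then $K$ is non-empty whp, and $v(K)/n\to\psi_k(\mu_k)$ and $e(K)/n\to\mu_k^2/(2\lambda)$ in probability.*

*Proof.* Given its degrees, either graph is a uniformly random simple graph. It is standard that (C) holds in probability with $W\sim\operatorname{Po}(\lambda)$; see [2, Chapter 3]. Also $\mathbb E\sum_vd_v^3=O(n)$, since any $j\le3$ given edges are all present with probability $O(n^{-j})$.

Choose $\varepsilon_n\to0$ so slowly that, whp, $|2m/n-\lambda|\le\varepsilon_n$ and $|n_l/n-\mathbb P(W=l)|\le\varepsilon_n$ for all $l\le1/\varepsilon_n$. For a constant $B$, call a degree sequence *good* if it satisfies these bounds and $\sum_vd_v^3\le Bn$. Every choice of good sequences, one for each $n$, satisfies (C), (U) and $\sum_v d_v^2=O(n)$. So Corollary 5 holds uniformly over good sequences. The degree sequence is good with probability at least $1-O(1/B)-o(1)$, and $B$ is arbitrary. Hence the conclusions of Theorem 1 apply with $W\sim\operatorname{Po}(\lambda)$.

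Here $W_p\sim\operatorname{Po}(\lambda p)$, so $h_1(p)=\psi_k(\lambda p)$ and $h(p)=\lambda p\,\psi_{k-1}(\lambda p)$. For $p>0$, the difference $\lambda p^2-h(p)$ therefore has the sign of $\phi(\lambda p)-\lambda$. If $\lambda<\lambda_k$, then $\hat p=0$, which gives (i).

Suppose $\lambda>\lambda_k$. Since $\phi(\mu)\ge\mu$, we have $\mu_k\le\lambda$, and so $\hat p=\mu_k/\lambda$. It remains to check that $\phi<\lambda$ just to the left of $\mu_k$. Write $\psi=\psi_{k-1}$. Then $\psi'(\mu)=\mu^{k-2}e^{-\mu}/(k-2)!$, so

$$
\frac{\psi(\mu)}{\mu\psi'(\mu)}=\int_0^1u^{k-2}e^{(1-u)\mu}\,du
$$

increases with $\mu$. Thus $\mu\phi'/\phi=1-\mu\psi'/\psi$ increases, and $\log\phi$ is a convex function of $\log\mu$. Take $\mu_0$ with $\phi(\mu_0)<\lambda$. Since $\phi(\mu)\to\infty$ as $\mu\to\infty$, we have $\mu_0<\mu_k$. Convexity gives $\phi<\lambda$ on $[\mu_0,\mu_k)$, and (ii) follows. ∎

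## 4. Two complements

Neither of these is needed above.

**A bounded second moment is not enough in Theorem 1(c).** Take one vertex of degree $d\sim\sqrt n$ and $n-1$ vertices of degree 1, with even degree sum. Then (C) holds with $W=1$, so $\hat p=0$, and $\sum_vd_v^2=O(n)$. The $j$th factorial moment of the number of loops is

$$
\frac{2^{-j}(d)_{2j}}{(2m-1)(2m-3)\cdots(2m-2j+1)}\to2^{-j}.
$$

So the number of loops converges in distribution to $\operatorname{Po}(1/2)$. With probability bounded away from zero there are at least $k/2$ loops at the large vertex, and then $K$ is non-empty.

**Exponential bounds.** Replacing the variance bound by the Azuma–Hoeffding inequality gives more.

**Proposition 7.** *In Theorem 1(a) and (b), for each $\eta>0$, the probability that $v(K)/n$ or $e(K)/n$ differs from its limit by more than $\eta$ is $e^{-\Omega(n)}$. Consequently (a) and (b) hold for the uniformly random simple graph with no moment assumption beyond* (C).

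*Proof.* In the proof of Lemma 3, let $\xi_t=Y_{t+1}-\mathbb E[Y_{t+1}\mid\mathcal F_t]$. These are martingale differences bounded by $L^r$. At active times, $Y_{t+1}=a_r(m-t)Y_t+\xi_t$, and afterwards $Y$ is constant. So every value taken by $Y$ is one of the sums

$$
\sum_{i<t}\xi_i\prod_{i<j<t}a_r(m-j),\qquad 0\le t\le m.
$$

The weights are deterministic and lie in $[0,1]$. The Azuma–Hoeffding inequality and a union bound give, for every $\gamma>0$,

$$
\mathbb P\Bigl(\max_t|Y_t|>\gamma n\Bigr)\le2m\exp\Bigl(-\frac{\gamma^2n^2}{2mL^{2r}}\Bigr).
$$

All the other errors in Lemma 3 are bounded deterministically. So the difference in that lemma exceeds any fixed positive constant with probability $e^{-\Omega(n)}$, and the argument of Section 2.3 gives the first claim.

Bollobás and Riordan [3, Lemma 21] proved that (C) implies $\mathbb P(G^*\text{ is simple})\ge e^{-o(n)}$. Conditioning on simplicity gives the second claim. ∎
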